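\documentclass[12pt, onecolumn]{revtex4-2}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\def\thesection{\arabic{section}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }

\begin{document}

\title{Gauss's Law and a Periodic Gravitational Wave: The Exact Field and Its Wake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Maxwell's equations for a freely falling point charge in a periodic plane gravitational wave, to all orders in the amplitude and through infinitely many caustics. For stable, non-resonant waves, which include almost all weak ones, the wave acts as a waveguide and the Coulomb force acquires a wake that does not fall off with distance. The photon emission rate, which diverges in first-order theory, is finite.
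\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) are now observed routinely \cite{ligo}, and many proposals for detecting them at other frequencies rely on their action on an electromagnetic field \cite{hf}. The simplest question of this kind is what a GW does to Coulomb's law. Odutola and Dasgupta \cite{od} expanded Gauss's law for a point charge to first order in a monochromatic wave, solved it in partial waves, and reported a potential that rises with distance. The first-order equation does not force such a rise. Its source is $O(r^{-3})$, so outside a ball it has a solution that is $O(r^{-1}\ln r)$, and any growth comes from an added harmonic function. The full first-order Maxwell equations give radiation that falls as $1/r$, with infinite total power because of a forward singularity. Boughn \cite{boughn} and Sasaki and Sato \cite{ss} removed the singularity by screening the charge or truncating the wave. Recently Epp, Osetrin and But \cite{epp} removed it with an effective speed of light, a parameter that they note first-order theory cannot determine.

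The far field is in fact a non-perturbative question. A periodic GW confines geodesics as a Paul trap confines ions \cite{trap}, so it refocuses the light cone infinitely many times. The exact Maxwell Green function of a plane wave is known up to the first focus \cite{huy,harte}, the scalar one has been continued through caustics \cite{hd}, and exact waveforms have been computed for waves of finite duration \cite{acik}. To our knowledge, the exact field of a charge in a periodic wave has not been obtained.

We will obtain it for every analytic periodic vacuum wave that is stable and satisfies the non-resonance condition (\ref{dio}). This covers almost every sufficiently small amplitude, for any waveform and polarization. The field is the contour integral (\ref{field}). Within a natural boundedness class, it is the only solution that decays downstream, in the direction $z\to+\infty$ in which the GW travels. Its time average on the axis obeys
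\begin{equation}
\bar E(z)+\bar E(-z)=W(z)=\frac q\pi\sum_j\kappa_j\cos p_jz,\qquad
\bar E(z)=O(1/z)\quad(z\to+\infty),
\label{main}
\end{equation}
where $p_j>0$, and the $\kappa_j\ge0$ are summable and \emph{never all zero}. Thus the force does not decay upstream, and no solution in this class decays in both directions. For a weak wave with strains $\epsilon h_+$ and $\epsilon h_\times$ we will find
\begin{equation}
\sup_z|W(z)|=|W(0)|=\frac{|q|\epsilon^2}{12\pi}\,\langle\dot h_+^2+\dot h_\times^2\rangle\,(1+o(1)),
\label{weak}
\end{equation}
where the brackets denote a period average. The photon emission rate is finite with no cutoff. For a circularly polarized wave of amplitude $\epsilon$ and frequency $\omega$ it is
\begin{equation}
\Gamma=\frac{q^2\epsilon^2\omega}{16\pi}\,\ln\frac1\epsilon\;(1+o(1)),
\label{log}
\end{equation}
as $\epsilon\to0$ through a set of density one. We discuss the limits of these results in the conclusion.

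\section{Gauss's Law and a Periodic Gravitational Wave}

\step{Maxwell's equations.}
We use Heaviside--Lorentz units with $c=\hbar=1$, and put $u=t-z$, $v=(t+z)/2$ and $x=(x^1,x^2)$. The exact metric is
\begin{equation}
ds^2=-2\,du\,dv+(x\cdot H(u)x)\,du^2+dx\cdot dx .
\end{equation}
The matrix $H$ is real, symmetric, trace-free and real analytic, with period $T=2\pi/\omega$. A dot product never includes complex conjugation, and an overdot means $\partial_u$. We call the wave \emph{stable} if every solution of the geodesic equation $\ddot x=Hx$ is bounded. Flat space is not stable in this sense.

The lines $x=0$, $z=\text{const}$ are geodesics at rest relative to each other, and $z$ measures the proper distance between them. We put a test charge $q$ on the line $\gamma$ with $z=0$, whose points are $(u,v,x)=(s,s/2,0)$. Since $\sqrt{-g}=1$, Maxwell's equations are
\begin{equation}
dF=0,\qquad \partial_\mu F^{\mu\nu}=-q\,\delta(z)\delta^2(x)\,(\partial_t)^\nu .
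\label{max}
\end{equation}
Write $\mathcal E_i=F_{iv}$ and $E_z=F_{vu}$. The $u$ component of (\ref{max}) is Gauss's law, which keeps its flat form on each wavefront:
\begin{equation}
\partial_i\mathcal E_i+\partial_vE_z=q\,\delta(z)\delta^2(x).
\label{gauss}
\end{equation}
Both quantities have an invariant meaning. The scalar $|\mathcal E|^2=T_{vv}$ is the stress tensor contracted twice with the covariantly constant vector $\partial_v$. On the axis, $E_z$ is the longitudinal field felt by an observer at rest.

\step{Complex emission times.}
Let $B(u,s)$ solve $\ddot B=HB$ with $B=0$ and $\dot B=I$ at $u=s$. Define
\begin{gather*}
\tau=u-s,\qquad C=B^{-1},\qquad K=\dot BC,\qquad w=(\det B)^{-1/2},\\
\xi=Cx,\qquad \zeta=v-\tfrac12s-\tfrac12x\cdot Kx ,
\end{gather*}
with $w\simeq1/\tau$ for small $\tau$. The light cone of $\gamma(s)$ is $\zeta=0$, and its caustics lie at $\det B=0$. The equation for $B$ and its constant Wronskians give
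\begin{equation}
K=K^T,\quad \dot K=H-K^2,\quad \dot C=-CK,\quad \dot w=-\tfrac12w\tr K,\quad
\partial_s\zeta=-\tfrac12(1+\xi\cdot\xi).
\label{ids}
\end{equation}
For small $\tau$,
\begin{equation}
C=\frac1\tau-\frac\tau6H+O(\tau^2),\qquad K=\frac1\tau+\frac\tau3H+O(\tau^2),\qquad w=\frac1\tau+O(\tau^2).
\label{small}
\end{equation}

We avoid the caustics by making $s=s_0+i\eta$ complex while $u$ stays real, as in the complex-source construction of Gaussian beams \cite{des}. The matrix $\mathcal N=(B^\dagger\dot B-\dot B^\dagger B)/2i$ is independent of $u$. At $u=s_0$ we have $B=-i\eta+O(\eta^3)$ and $\dot B=I+O(\eta^2)$. Hence there is an $\eta_0>0$ such that $\mathcal N\ge\eta/2$ in the strip $0<\eta\le\eta_0$. In this strip $B$ is therefore invertible for \emph{all} real $u$, and
\begin{equation}
\im K=C^\dagger\mathcal NC>0,\qquad \im\zeta\le-\eta/2 .
\label{pos}
\end{equation}
We continue $w$ through the strip. Stability bounds $B$ and $\dot B$ uniformly, and the inequality $\frac\eta2|a|^2\le|Ba|\,|\dot Ba|$ for $a\in\mathbb C^2$ then bounds $C$. So $C$, $K$, $w$ and $(\im K)^{-1}$ are uniformly bounded on the line $\eta=\eta_0$, and there
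\begin{equation}
|\zeta|\ge\text{const}\,(1+|x|^2+|2v-s_0|).
\label{zeta}
\end{equation}

The wave operator is $\Box=-2\partial_u\partial_v-(x\cdot Hx)\partial_v^2+\Delta$, where $\Delta$ acts on $x$. By (\ref{ids}), the progressing waves \cite{fried} $wf(\zeta)$ and $w\xi_if(\zeta)$ are annihilated by $\Box$ for any holomorphic $f$. From them we build
\begin{equation}
\alpha_s=\frac w\zeta\left[\xi\cdot dx-(\xi\cdot Kx)\,du\right]+w\,(\tr C)\ln\zeta\;du,\qquad
\mathcal F_s=d\alpha_s=\frac{\mathcal F^{(1)}_s}{\zeta}+\frac{\mathcal F^{(2)}_s}{\zeta^2}.
\label{elem}
\end{equation}
This potential has $\alpha_v=0$, $\Box\alpha_i=0$ and $\partial_v\alpha_u=\partial_i\alpha_i$. These conditions give the $u$ and $i$ components of the source-free Maxwell equations. The remaining component $\partial_\mu\mathcal F^{\mu v}$ is independent of $v$, because $\partial_\nu\partial_\mu\mathcal F^{\mu\nu}=0$, and it tends to zero as $v\to\infty$. Thus $\mathcal F_s$ is an exact source-free field.

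With $Y=wC$, the components we need are
\begin{equation}
(\mathcal F_s)_{iv}=\frac{w\xi_i}{\zeta^2},\qquad
(\mathcal F_s)_{vu}\big|_{x=0}=\frac{\tr Y}{z+\tau/2}.
\label{comps}
\end{equation}
The coefficient of $1/\zeta$ has components
\begin{equation}
\mathcal F^{(1)}_{iv}=0,\quad \mathcal F^{(1)}_{vu}=\tr Y,\quad \mathcal F^{(1)}_{12}=Y_{21}-Y_{12},\quad
\mathcal F^{(1)}_{ui}=\partial_u(w\xi_i)+\tfrac12\partial_i\partial_j\!\left(w\xi_j\,x\cdot Kx\right).
\label{F1}
\end{equation}

\step{Guided modes.}
A wave $p^{1/2}\psi(u,\sqrt p\,x)e^{-ipv}$ with $p>0$ is annihilated by $\Box$ exactly when \cite{gib}
\begin{equation}
i\partial_u\psi=-\tfrac12\Delta\psi-\tfrac12(x\cdot Hx)\psi .
\label{schr}
\end{equation}
The propagator $U(u,u')$ of this equation is the metaplectic operator of the flow of $\ddot x=Hx$. Such operators are unitary on $L^2(\mathbb R^2)$ and act continuously on Schwartz space \cite{folland}. For a stable wave they range over a relatively compact subset of the metaplectic group. The classical monodromy then has bounded powers, so it is symplectically conjugate to a pair of rotations.

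Conjugating the Hermite functions accordingly gives an orthonormal basis of solutions $\varphi_n(u,x)$, $n\in\mathbb N_0^2$, with
\[
\varphi_n(u+T)=e^{-i\Lambda_nT}\varphi_n(u),\qquad \Lambda_n=\nu_1(n_1+\tfrac12)+\nu_2(n_2+\tfrac12).
\]
Each Schwartz seminorm of $\varphi_n(u)$ grows at most polynomially in $n$, uniformly in $u$. Put $\lambda_{nm}=\Lambda_n-m\omega$ for $m\in\mathbb Z$. The wave is \emph{non-resonant} if, for some $c_0,d>0$,
\begin{equation}
|\lambda_{nm}|\ge c_0(1+|n|)^{-d}\quad\text{for all }n,m.
\label{dio}
\end{equation}
We assume stability and (\ref{dio}) unless we say otherwise.

The vector $\psi_s=w\xi\,e^{ix\cdot Kx/2}$ solves (\ref{schr}), and it is a Schwartz function by (\ref{pos}). Its coefficients $c_n(s)=\langle\varphi_n,\psi_s\rangle\in\mathbb C^2$ are independent of $u$ and holomorphic in the strip. They satisfy $c_n(s+T)=e^{i\Lambda_nT}c_n(s)$, so
\begin{equation}
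\psi_s(u,x)=\sum_{n,m}c_{nm}\,e^{i\lambda_{nm}s}\varphi_n(u,x).
\label{modes}
\end{equation}
Only odd modes occur. On each line $\im s=\eta$, $\psi_s(0,\cdot)$ is a smooth family of Schwartz functions. Therefore $|c_{nm}|e^{-\lambda_{nm}\eta}$ decreases faster than any power of $|n|+|m|$, and (\ref{modes}) may be differentiated term by term. By (\ref{small}), $\psi_s(s_0,x)\to2\pi\nabla\delta^2(x)$ as $\eta\to0$. Hence, for real $s$,
\begin{equation}
c_n(s)=-2\pi\,\overline{\nabla\varphi_n(s,0)} .
\label{cn}
\end{equation}

The components (\ref{F1}) are linear in the Taylor coefficients of $\psi_s$ at $x=0$ and their $u$ derivatives. By (\ref{dio}) we may integrate (\ref{modes}) in $s$ term by term. It follows that $\mathcal F^{(1)}_s$ and its derivatives have \emph{bounded primitives} along $\im s=\eta_0$, uniformly in $u$ for bounded $x$.

\step{The exact field.}
Choose $\tau_0$ so that $\det B\ne0$ for real $0<|\tau|\le\tau_0$. Put
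\[
\sigma=\tau\zeta=\tau z+\tfrac12\tau^2-\tfrac12|x|^2+O(\tau^2|x|^2),
\]
which is minus Synge's world function. By (\ref{ids}), $\zeta$ is monotonic in $s$ on each side of $s=u$. Consequently, for a point off $\gamma$, the real $s$ with $|\tau|<\tau_0$ and $\sigma<0$ form a non-empty interval. Take $s_1\ne u$ in this interval, and let the contour $\mathcal C$ come from $-\infty+i\eta_0$ and descend through the strip to $s_1$. We claim that
\begin{equation}
\boxed{\;F=-\frac q{4\pi^2}\,\im\int_{\mathcal C}\mathcal F_s\,ds\;}
\label{field}
\end{equation}
solves (\ref{max}). This formula contains both the electric and the magnetic field.

To see that it converges, note that for bounded $x$ on the line $\eta=\eta_0$,
\begin{equation}
\mathcal F_s=\frac{\mathcal F_s^{(1)}}{v-s/2}+O\!\left(|v-s/2|^{-2}\right).
\label{tail}
\end{equation}
One integration by parts, using the bounded primitive, makes the integral absolutely convergent. The same holds for all its derivatives.

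Next we show that $s_1$ is immaterial. Let $\beta_s=w\ln\zeta\,du$ and $\Pi=(C-K)x$. Using (\ref{ids}),
\begin{gather*}
\alpha_s-\partial_s\beta_s+d(w\ln\zeta)=\frac{\tau w}{\sigma}\,\Theta+V\ln\zeta\;du,\\
\Theta=dv+\Pi\cdot dx+\tfrac12(1+\Pi\cdot\Pi-x\cdot Hx)\,du,\qquad V=w\tr C-\partial_sw+\partial_uw .
\end{gather*}
By (\ref{small}), $\tau w$, $\Theta$ and $V$ are regular at $\tau=0$. These are the ingredients of the Green function of \cite{harte}. Taking the exterior derivative gives
\begin{equation}
\mathcal F_s-\partial_s(d\beta_s)=d\!\left(\frac{\tau w\,\Theta}\sigma\right)+V\,\frac{d\sigma\wedge du}\sigma .
\label{had}
\end{equation}
Here $d\beta_s$ is single-valued in $s$, so $\mathcal F_s$ has no residue at $s=u$ when $\sigma\neq0$ there. Since $\mathcal F_s$ is real on the allowed interval, (\ref{field}) does not depend on $s_1$. We may therefore keep the contour fixed near any point off $\gamma$. It follows that $F$ is smooth and source-free there, even on the caustics. It is also $T$-periodic in $t$.

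Near $\gamma$, let $r^2=|x|^2+z^2$ and split $\mathcal C$ at a fixed real point close to $u-\tau_0/2$. The first part is smooth across $\gamma$. In the second part we may replace $\mathcal F_s$ by (\ref{had}), since the endpoint terms are real. This part passes over one simple zero of $\sigma$, the retarded time $\tau_+=r-z+O(r^3)$. Its imaginary part is $-\pi$ times the residue, so
\[
F=-\frac q{4\pi}\left\{d\left[\frac{\tau w\,\Theta}{\partial_\tau\sigma}\bigg|_{\tau_+}\right]+\frac{V\,d\sigma\wedge du}{\partial_\tau\sigma}\bigg|_{\tau_+}\right\}+\text{smooth}.
\]
At $\tau_+$ we have $\partial_\tau\sigma=r+O(r^3)$, $\tau w\Theta=dt+O(r^2)$ and $d\sigma=O(r)$. Hence $F$ is the Coulomb field $d(-q\,dt/4\pi r)$ plus bounded terms. The metric is flat up to $O(r^2)$. Integrating by parts outside a shrinking tube around $\gamma$ therefore gives exactly the source in (\ref{max}), and in particular Gauss's law (\ref{gauss}).

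\step{The asymptotic field.}
Let $x$ be bounded. For $z\to+\infty$ we take $s_1=u+\tau_0/2$. Along the contour, $|v-s/2|\ge z+(u-s_0)/2$. Using (\ref{tail}) and the same integration by parts,
\begin{equation}
F=O(1/z)\qquad(z\to+\infty),
\label{down}
\end{equation}
uniformly in $u$. For $z\to-\infty$ we take $s_1=u-\tau_0/2$. The same estimate now applies to the complementary contour, from $s_1$ to $+\infty+i\eta_0$. Thus
\begin{equation}
F=F^{\rm beam}+O(1/|z|),\qquad F^{\rm beam}=-\frac q{4\pi^2}\im\int_{\mathbb R+i\eta_0}\mathcal F_s\,ds .
\end{equation}

To evaluate the beam, use $\zeta^{-2}=-\int_0^\infty p\,e^{-ip\zeta}dp$ and
\[
w\xi\,e^{-ip\zeta}=p^{-1/2}\psi_s(u,\sqrt p\,x)\,e^{-ip(v-s/2)}.
\]
After inserting (\ref{modes}), the $s$ integral selects $p=p_{nm}:=-2\lambda_{nm}$. The result is
\begin{equation}
\mathcal E^{\rm beam}=\frac q\pi\,\im\sum_{p_{nm}>0}\sqrt{p_{nm}}\;c_{nm}\,\varphi_n(u,\sqrt{p_{nm}}\,x)\,e^{-ip_{nm}v}.
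\label{beam}
\end{equation}
This uniformly convergent sum of guided modes is almost periodic in $z$.

For $|x|\ge1$ we can end the integral for $\mathcal E$ with the vertical segment $\re s=u$, on which $|\sigma|\ge\text{const}\,|x|^2$. Together with (\ref{zeta}) and (\ref{comps}), this gives $\mathcal E=O(1/|x|)$. So $\mathcal E$ is bounded outside any tube around $\gamma$.

\step{Uniqueness.}
Call a solution of (\ref{max}) \emph{admissible} if it is smooth off $\gamma$, differs from the Coulomb field by bounded terms in a tube around $\gamma$, and has bounded $\mathcal E$ outside the tube. We show that (\ref{field}) is the only admissible solution that tends to zero as $z\to+\infty$, uniformly in $u$ for each $x$. Guided waves move upstream, so this condition says that there is no incoming radiation.

Let $D$ be the difference of two such solutions. The source-free equations give $\Box D_{iv}=0$, and $D_{iv}$ is bounded. Let $\Box\phi=0$, where the $v$-Fourier transform of $\phi$ at $u=0$ is smooth and compactly supported in $\{p\ne0\}\times\mathbb R^2$. By stability, $\phi(u,\cdot)$ stays in a bounded set of Schwartz functions of $(v,x)$. The integral $\int D_{iv}\,\partial_v\phi\;dv\,d^2x$ is independent of $u$. Letting $u\to-\infty$ at fixed $(v,x)$ sends $z\to+\infty$, so the integral vanishes by dominated convergence.

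Hence $D_{iv}$ has Fourier support at $p=0$. Being bounded, it is independent of $v$, and so it is zero. Gauss's law and $dD=0$ then make $D_{vu}$ and $D_{12}$, and finally $D_{ui}$, independent of $v$. They vanish as well.

\step{The wake.}
We have $\tr Y=\nabla\cdot\psi_s(u,0)$. By (\ref{modes}) and (\ref{cn}), its average over $u$ at fixed $\tau$ is
\begin{equation}
\mathcal Y(\tau)=-\sum_{n,m}\kappa_{nm}e^{-i\lambda_{nm}\tau},\qquad \kappa_{nm}=\frac{|c_{nm}|^2}{2\pi},\qquad -\eta_0\le\im\tau<0.
\label{Y}
\end{equation}
By (\ref{comps}), the time average of $E_z$ on the axis is
\begin{equation}
\bar E(z)=-\frac q{4\pi^2}\im\int_{\tau_1}^{\infty-i\eta_0}\frac{\mathcal Y(\tau)\,d\tau}{z+\tau/2},
\label{axis}
\end{equation}
where $\tau_1$ is small and lies between $0$ and $-2z$.

The weights are real, so $\mathcal Y(-\bar\tau)=\overline{\mathcal Y(\tau)}$. The substitution $\tau\to-\bar\tau$ therefore turns $\bar E(-z)$ into the same expression as (\ref{axis}), integrated from $-\infty-i\eta_0$ to $\tau_1$. The sum of the two is an integral over the whole line. A term with $\lambda_{nm}>0$ gives zero, and a term with $\lambda_{nm}<0$ picks up the pole at $\tau=-2z$. We obtain
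\begin{equation}
\bar E(z)+\bar E(-z)=W(z)=\frac q\pi\sum_{p_{nm}>0}\kappa_{nm}\cos p_{nm}z .
\label{wake}
\end{equation}
In flat space the left side vanishes. The right side has the same form as the wake of a charge in a lossless accelerating structure \cite{chao}.

We now prove that $W\not\equiv0$. Suppose instead that $c_{nm}=0$ whenever $\lambda_{nm}<0$. Fix $u$ and a real unit vector $e$, and put $f(s)=e\cdot Ye$ and $M(s)=e\cdot Ke$. For $\rho>0$,
\[
g_\rho(s):=\rho^{-1}\,e\cdot\psi_s(u,\rho e)=f(s)\,e^{i\rho^2M(s)/2}.
\]
The series (\ref{modes}) now has no negative frequencies. So $g_\rho$, and its Taylor coefficients $f$ and $fM$, extend holomorphically to the upper half-plane and are bounded for $\im s\ge\eta_0$. Since $f\simeq\tau^{-2}$ near $s=u$, $f$ is not identically zero, and $M$ extends meromorphically.

By (\ref{pos}) and the maximum principle, $|g_\rho|\le\sup_{\im s=\eta_0}|f|$ throughout $\im s\ge\eta_0$, for every $\rho$. Letting $\rho\to\infty$ gives $\im M\ge0$ wherever $f\ne0$, which also excludes poles. Together with (\ref{pos}), this shows that $M$ is holomorphic with $\im M\ge0$ on the whole upper half-plane.

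Such a function has the Herglotz representation \cite{don}
\[
M(s)=a_0+a_1s+\int\left(\frac1{s'-s}-\frac{s'}{1+s'^2}\right)d\varrho(s'),\qquad a_0\in\mathbb R,\quad a_1\ge0,\quad \varrho\ge0 .
\]
By (\ref{small}), $\varrho$ has a unit atom at $u$. Removing it leaves $\im[M(s)-(u-s)^{-1}]\ge0$. At $s=u+i\eta$ this reads
\[
-\tfrac13\eta\;e\cdot H(u)e+O(\eta^2)\ge0 .
\]
Thus $H(u)\le0$ for every $u$. But $H$ is trace-free, so $H=0$, which contradicts stability. This argument did not use (\ref{dio}).

Equations (\ref{down}) and (\ref{wake}) now prove (\ref{main}). A non-zero almost periodic function returns arbitrarily close to each of its values. Hence
\[
\limsup_{z\to-\infty}\bar E(z)/q=W(0)/q>0 .
\]
By uniqueness, no admissible solution decays in both directions. Since $W$ has zero mean, the force on a second charge also changes sign infinitely often upstream.

The modes in (\ref{beam}) are orthogonal, so the mean of $\int|\mathcal E^{\rm beam}|^2d^2x$ over $v$ is $(q^2/\pi)\sum\kappa_{nm}$. This is the momentum conjugate to $v$ per unit length of the beam. The beam lengthens at the rate $dv/ds=1/2$, and a photon in the line $(n,m)$ carries momentum $p_{nm}$. The emission rate is therefore
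\begin{equation}
\Gamma=\frac{q^2}{2\pi}\sum_{p_{nm}>0}\frac{\kappa_{nm}}{p_{nm}},
\label{rate}
\end{equation}
which is finite by (\ref{dio}) and the rapid decrease of $\kappa_{nm}$.

\step{Weak waves.}
A wave with transverse-traceless strain $\epsilon h$ has $H=\frac\epsilon2\ddot h$. Let
\[
h=\begin{pmatrix}h_+&h_\times\\h_\times&-h_+\end{pmatrix}=\sum_{m\ne0}h_me^{im\omega u}\not\equiv0
\]
be analytic, and let $\mathsf h$ be its primitive with zero mean.

We first check our hypotheses by the usual averaging argument \cite{ys}. With $\dot x=\epsilon(\varpi+\frac12\dot hx)$, the equation $\ddot x=Hx$ has the Hamiltonian $\frac\epsilon2|\varpi+\frac12\dot hx|^2$. Since $\dot h^2=(\dot h_+^2+\dot h_\times^2)I$, its monodromy is generated by the quadratic form
\begin{equation}
\tfrac\epsilon2\left(|\varpi|^2+\nu_0^2|x|^2+O(\epsilon)\right),\qquad \nu_0^2=\tfrac14\langle\dot h_+^2+\dot h_\times^2\rangle,
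\label{avg}
\end{equation}
which is analytic in $\epsilon$. For small $\epsilon>0$ it is positive definite, so the wave is stable. Its frequencies are $\nu_j=\epsilon\nu_0+O(\epsilon^2)$, with $\nu_j/\epsilon$ Lipschitz in $\epsilon$.

Thus $\Lambda_n$ increases with slope at least $\text{const}\,(1+|n|)$. For each $n$, only $O(1+|n|)$ values of $m$ can be close to resonance. The amplitudes for which some $|\lambda_{nm}|<(1+|n|)^{-3}$ therefore have measure $O((1+|n|)^{-3})$. By the Borel--Cantelli lemma, and since exact resonances are countable, (\ref{dio}) holds for almost every small $\epsilon$.

To find the weights, let $\hat P=-i\nabla$ and
\[
\hat G(u)=\tfrac14x\cdot\dot hx-\tfrac12x\cdot h\hat P+\tfrac12\hat P\cdot\mathsf h\hat P .
\]
Substitution shows that $\chi_P=(1+i\epsilon\hat G)e^{iP\cdot x-iku}$, with $k=|P|^2/2$, solves (\ref{schr}) up to $O(\epsilon^2)$. Define a quadratic operator $\hat S$ and a $T$-periodic metaplectic operator $\hat Q$ by
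\[
e^{-iT\hat S}=e^{-i\epsilon\hat G(0)}U(T,0)e^{i\epsilon\hat G(0)},\qquad \hat Q(u)=U(u,0)e^{i\epsilon\hat G(0)}e^{iu\hat S}.
\]
We take the branch with $\hat S=-\frac12\Delta+O(\epsilon^2)$, which exists because the exponential map is regular at a nilpotent element. Then $\hat Q=e^{i\epsilon\hat G}+O(\epsilon^2)$, with both errors measured in the group parameters. The principal logarithm commutes with conjugation, so $\hat S>0$ by (\ref{avg}). If $\hat Sf_n=\Lambda_nf_n$, we may take $\varphi_n=e^{-i\Lambda_nu}\hat Qf_n$.

For real $s$, and with $\eta_0$ independent of $\epsilon$, put
\[
\Phi(s)=\hat Q(s)^{-1}\psi_{s+i\eta_0}(s,\cdot)=\sum_m\Phi_me^{-im\omega s}.
\]
Then $\langle f_n,\Phi_m\rangle=c_{nm}e^{-\lambda_{nm}\eta_0}$. For a bounded continuous function $g$, set $\tilde g(\lambda)=e^{2\lambda\eta_0}g(-2\lambda)$ for $\lambda<0$ and $\tilde g=0$ otherwise. Since $\hat S>0$, only $m\ge1$ contributes to
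\begin{equation}
\sum_{p_{nm}>0}\kappa_{nm}\,g(p_{nm})=\frac1{2\pi}\sum_{m\ge1}\langle\Phi_m,\tilde g(\hat S-m\omega)\Phi_m\rangle .
\label{spec}
\end{equation}

The function $\Phi$ is a linear polynomial times a Gaussian, with parameters analytic in $\epsilon$. So $\Phi=\Phi^{(0)}+\epsilon\Phi^{(1)}(s)+O(\epsilon^2)$ in $L^2$, uniformly in $s$, and $\Phi^{(0)}$ does not depend on $s$. Also $e^{-iu\hat S}\to e^{iu\Delta/2}$ strongly, and $\Delta$ has no eigenvalues. This implies the strong convergence of $\tilde g(\hat S-m\omega)$, despite the jump in $\tilde g$ (\cite{rs}, Theorems VIII.20, 21 and 24).

The limit of $\epsilon^{-2}$ times (\ref{spec}) is therefore given by the first-order modes $\chi_P$, with measure $d^2P/(2\pi)^2$. The argument for (\ref{cn}) applies to them, with
\[
\nabla\chi_P(s,0)=ie^{-iks}\left[P-\tfrac\epsilon2hP+\tfrac{i\epsilon}2(P\cdot\mathsf hP)P\right].
\]
Put $y=k/m\omega$ and $\|h_m\|^2=\tr h_m^\dagger h_m$. The average of the squared $m$th harmonic over the direction of $P$ is
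\[
\frac{\epsilon^2}4\left\langle\Big|h_mP-\frac{P\cdot h_mP}{m\omega}P\Big|^2\right\rangle=\frac{\epsilon^2}4\,k\,\|h_m\|^2\left[(1-y)^2+y^2\right].
\]
Consequently,
\begin{equation}
\lim_{\epsilon\to0}\frac1{\epsilon^{2}}\sum_{p_{nm}>0}\kappa_{nm}g(p_{nm})
=\sum_{m\ge1}\frac{m^2\omega^2\|h_m\|^2}4\int_0^1y\left[(1-y)^2+y^2\right]g\big(2m\omega(1-y)\big)\,dy .
\label{limit}
\end{equation}
For $g=1$ the integral is $1/3$, and $\sum_{m\ge1}m^2\omega^2\|h_m\|^2=\langle\dot h_+^2+\dot h_\times^2\rangle$. This proves (\ref{weak}).

As a check, a free photon of frequency $m\omega$ emitted at an angle $\vartheta$ to the GW has $y=\cos^2(\vartheta/2)$. Equations (\ref{rate}) and (\ref{limit}) then give the distribution $\cot^2(\vartheta/2)(1+\cos^2\vartheta)$ of first-order theory \cite{dm,epp}. Its forward divergence arises because $1/p$ is not an allowed choice of $g$.

\step{Circular polarization.}
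Here the axial field can be written in elementary functions. Take units with $\omega=2$, and let
\[
H=2\epsilon\begin{pmatrix}\cos2u&\sin2u\\\sin2u&-\cos2u\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad 0<\epsilon<\tfrac12 .
\]
In the rotating frame \cite{trap}, $B=e^{uJ}b(\tau)e^{-sJ}$ with $b''+2Jb'-b=2\epsilon\operatorname{diag}(1,-1)\,b$. With $\omega_\pm=\sqrt{1\pm2\epsilon}$ and $S_\pm=\sin(\omega_\pm\tau)/\omega_\pm$, the solution is
\[
b=\frac1{2\epsilon}\begin{pmatrix}S_+-\omega_-^2S_-&\cos\omega_-\tau-\cos\omega_+\tau\\ \cos\omega_+\tau-\cos\omega_-\tau&\omega_+^2S_+-S_-\end{pmatrix}.
\]
So the wave is stable for all $0<\epsilon<1/2$. Put $\mu=(\omega_++\omega_-)/2$ and $\nu=(\omega_+-\omega_-)/2$, so that $\mu\nu=\epsilon$ and $\mu^2+\nu^2=1$. Then
\begin{align*}
\det B&=\frac{\mu^4\sin^2\nu\tau-\nu^4\sin^2\mu\tau}{\epsilon^2(\mu^2-\nu^2)},\\
\tr B&=\frac2\epsilon\left[\cos\tau\,\frac{\mu^3\cos\mu\tau\sin\nu\tau-\nu^3\sin\mu\tau\cos\nu\tau}{\mu^2-\nu^2}+\sin\tau\sin\mu\tau\sin\nu\tau\right].
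\end{align*}
Since $\tr Y=\tr B\,(\det B)^{-3/2}$ depends only on $\tau$, it equals $\mathcal Y$. The axial field (\ref{axis}) is therefore \emph{static}.

For small $\epsilon$, let $X=\nu/\sin\nu\tau$ and $\theta=1-\mu=O(\epsilon^2)$. For $\im\tau<0$,
\[
X^2=-2\nu\sum_{k=2\nu,4\nu,\dots}k\,e^{-ik\tau}.
\]
Consider sums $\sum a_\lambda e^{-i\lambda\tau}$ whose frequencies are integer combinations of $\nu$, $\mu$ and $1$. Give them the submultiplicative norm $\sum|a_\lambda|e^{-\lambda\eta_0+|j|}$, where $j$ is the coefficient of $\mu$. The norm of $X$ is at most $1/\eta_0$, and the sines and cosines above have bounded norm. The binomial series for $(\det B)^{-3/2}$ therefore converges in this norm, and
\begin{multline*}
\mathcal Y=(2-\tfrac32\epsilon^2)X^2\cos\theta\tau+\epsilon^2\Big[\tfrac12X^2\cos(1+\mu)\tau+\frac{(X^2)'}\mu\cos\tau\sin\mu\tau\\
+\frac{(X^2)''}{2\mu^2}\sin^2\mu\tau\cos\theta\tau\Big]+O(\epsilon^4).
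\end{multline*}
The first term has only positive frequencies. Comparing the others with (\ref{Y}) gives two series of lines, each restricted to $p>0$:
\begin{equation}
\begin{aligned}
p&=2(1+\mu-k),&\kappa&=\tfrac12\epsilon^2\nu k\,(1-k/2\mu)^2,\\
p&=2(3\mu-1-k),&\kappa&=\tfrac12\epsilon^2\nu k\,(k/2\mu)^2 .
\end{aligned}
\label{lines}
\end{equation}
The total error in the weights is $O(\epsilon^4)$. They sum to $\epsilon^2/3+O(\epsilon^3)$, which confirms (\ref{weak}) by an independent calculation.

To evaluate $\Gamma$ we must control the smallest $p$. Every frequency in $\mathcal Y$ has the form $\lambda=2N\nu+j\mu\pm1$, with $N\ge1$ and $|j|<2N$. Hence $d\lambda/d\epsilon\ge N$ for small $\epsilon$. From an interval $(\epsilon_0,2\epsilon_0)$, remove the amplitudes for which some $|\lambda|<\epsilon_0^2e^{-|j|}$. For a given $j$, this requires $N=O((1+|j|)/\epsilon_0)$, and each such $N$ removes a length $O(\epsilon_0^2e^{-|j|}/N)$. The total length removed is $O(\epsilon_0^2\ln(1/\epsilon_0))$.

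For the remaining amplitudes, the $O(\epsilon^4)$ error contributes only $O(\epsilon^2)$ to $\sum\kappa/p$. So does the first series in (\ref{lines}), whose weights are $O(\epsilon^3(p+\epsilon^2)^2)$. The second series has spacing $4\nu$ and weights $\kappa=\epsilon^2\nu(1+O(p+\epsilon^2))$. It contributes
\[
\tfrac14\epsilon^2\left[\ln(1/\epsilon)+O(1)+O(\nu/p_{\min})\right],
\]
where $p_{\min}/4\nu$ is the fractional part of $(3\mu-1)/2\nu$. This fractional part exceeds $(\ln(1/\epsilon))^{-1/2}$ except on a fraction of the interval that tends to zero with $\epsilon_0$. Substituting in (\ref{rate}) and restoring $\omega$ proves (\ref{log}).

\step{Numerical size.}
The line spacing in (\ref{lines}) makes the wake revive at intervals $L=\pi/2\nu\simeq\pi/(\epsilon\omega)$. By (\ref{weak}), its peak is $\pi^2/3$ times the Coulomb field at the distance $L$, to leading order. For $\epsilon=10^{-21}$ at $100$ Hz, $L\simeq1.5\times10^{27}$ m, which exceeds the Hubble radius. The wake is thus far beyond the reach of any measurement with the GWs observed so far.

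\section{Conclusion}

We have found the exact field of a point charge in a stable, non-resonant periodic GW. The suggestion in \cite{od} that the GW carries the perturbation of Coulomb's law out to infinity turns out to be true, but through a mechanism that first-order theory cannot see. The wave traps the radiation that it induces and guides it upstream, where the field neither grows nor decays.

The Green function before the first focus \cite{huy,harte}, the trapping of geodesics \cite{trap} and the first-order angular distribution \cite{dm} were known previously. The new results are the global solution (\ref{field}), its uniqueness, the non-vanishing wake (\ref{main}) with its amplitude (\ref{weak}), and the rate (\ref{log}). Trapping makes the spectrum discrete, and so removes the divergence of \cite{boughn,ss} without an external parameter. The logarithm in (\ref{log}) corresponds to a forward cutoff at $\vartheta\sim\epsilon^{1/2}$. This is much wider than the cone of order $\epsilon^2$ suggested by the effective speed of light in \cite{epp}.

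We have treated the electromagnetic field as a test field on a classical plane wave of infinite extent, without the semi-classical corrections of \cite{od}. For a stable wave that violates (\ref{dio}), the integral for $\mathcal E$ still converges absolutely and has a non-zero beam, but we make no claim about the other components or about $\Gamma$. We have derived (\ref{log}) only for circular polarization. Other polarizations, unstable waves and the back-reaction of the beam remain to be studied.

\end{document}
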